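\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Heat}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Smoothing effects by comparison of potentials]{Nonlocal nonlinear diffusion equations.\\ Smoothing effects by comparison of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porous medium equation, L\'evy operators, $L^1$--$L^\infty$-smoothing effects, Green functions, weak dual solutions, comparison principle}
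\subjclass[2020]{35K55, 35K65, 35B45, 35B51, 35R09, 35R11}

\begin{abstract}
We give a short, self-contained proof of the $L^1$--$L^\infty$-smoothing effects and absolute bounds of Bonforte and Endal for the equation
$$
\partial_tu+(-\mathfrak{L})[u^m]=0\qquad\text{in $\mathbb{R}^N\times(0,T)$},
$$
where $m>1$ and $-\mathfrak{L}$ is a symmetric L\'evy operator with a Green function. The existing proofs build solutions by nonlinear semigroup theory, estimate those with bounded data, and pass to the limit. We work directly on the given solution, by means of an elementary comparison principle for potentials.

The estimates come with smaller constants, and they hold for every weak dual solution at every positive time. We also obtain that weak dual solutions are unique, and that their boundedness requires no $L^p$-assumption on the Green function of $I-\mathfrak{L}$.
\end{abstract}

\maketitle

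\tableofcontents

\section{Introduction and main results}

This paper is about boundedness of nonnegative solutions of the generalized porous medium equation
\begin{equation}\label{GPME}\tag{GPME}
\begin{cases}
\partial_tu+(-\Op)[u^m]=0\qquad&\text{in $Q_T:=\R^N\times(0,T)$,}\\
u(\cdot,0)=u_0\qquad&\text{on $\R^N$,}
\end{cases}
\end{equation}
with $m>1$ and merely integrable $u_0$. Here $-\Op$ is a symmetric L\'evy operator, possibly with absorption. One may think of $-\Delta$, $(-\Delta)^{\frac\alpha2}$, $\sum_i(-\partial^2_{x_ix_i})^{\frac\alpha2}$, or $(I-\Delta)^{\frac\alpha2}$.

For the Laplacian, $L^1$--$L^\infty$-smoothing goes back to B\'enilan \cite{Ben78} and V\'eron \cite{Ver79}, and for the fractional Laplacian to \cite{DPQRV12}. Those proofs combine functional inequalities with an iteration. Bonforte and V\'azquez \cite{BoVa15} replaced the iteration by an estimate involving the Green function $\G$ of $-\Op$, and Bonforte and Endal \cite{BE} developed this into a general theory for \eqref{GPME}. The method rests on the dual equation $\partial_t(\G\ast u)=-u^m$ and on the fundamental upper bound
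\begin{equation}\label{eq:IntroFUB}
u^m(\cdot,t)\leq\frac{1}{(m-1)t}\,\G\ast u(\cdot,t).
\end{equation}
When $\G\lesssim|x|^{-(N-\alpha)}$, for instance, splitting the convolution in \eqref{eq:IntroFUB} gives
$$
\|u(\cdot,t)\|_{\infty}\lesssim t^{-N\theta_\alpha}\|u_0\|_{1}^{\alpha\theta_\alpha},\qquad\theta_\alpha:=(\alpha+N(m-1))^{-1}.
$$

That last step takes a few lines. Most of the work lies in justifying \eqref{eq:IntroFUB}, which is derived from the B\'enilan--Crandall monotonicity of $t\mapsto t^{\frac1{m-1}}u$ \cite{BeCr81}, and thus from a comparison principle for solutions. To have one available, \cite{BE} proves that $-\Op$ is $\mathfrak m$-accretive, constructs mild solutions through the theory of \cite{CrPi82}, and shows that they solve the dual equation. The estimates are then proved at Lebesgue points for bounded data, and carried over to monotone limits. The same scheme is followed on manifolds in \cite{BBGM24}, and most recently on manifolds and graphs in \cite{CGM26,BSV26}. It reaches only the solutions which it constructs, see \cite[Remark 4.2(b)]{BE} and \cite[Section 3]{CGM26}. This leads us to ask:
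$$
\textit{Does the fundamental upper bound follow from the dual equation alone?}
$$

We show that it does. The point is that \eqref{eq:IntroFUB} is a statement about the potential $U:=\G\ast u$, namely that $t\mapsto t^{\frac1{m-1}}U$ is nondecreasing. It is therefore enough to compare \emph{potentials} of solutions, and this is easier than comparing the solutions. Indeed, since $r\mapsto r^m$ is convex, a mollified solution is a bounded subsolution of the dual equation. A bounded subsolution can in turn be compared with an arbitrary solution by maximizing one quadratic functional (Proposition \ref{prop:Comparison}). Two explicit subsolutions,
$$
\sigma u(\cdot,\Lambda t)\qquad\text{and}\qquad(1-b)u(\cdot,\Lambda t)+b\,(I-\Op)^{-1}[u(\cdot,\Lambda t)],
$$
then give \eqref{eq:IntroFUB} and its counterpart for the resolvent. All the main boundedness results of \cite[Section 3]{BE} follow at once. The $0$-order operators $I-J\ast$ of \cite[Section 5]{BE} have an even shorter treatment, see Section \ref{sec:Zero}.

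The whole argument uses only basic real analysis and the resolvent of a linear semigroup. It needs no existence theory, nonlinear semigroups, approximating solutions, Lebesgue points, $L^p$-decay for $p>1$, or De Giorgi-type lemma. It also gives more. The estimates hold for all weak dual solutions, and these are unique (Corollary \ref{cor:Unique}). Moreover, \emph{every} operator in our class produces bounded solutions (Theorem \ref{thm:Resolvent}), including the geometric stable operator left aside in \cite[Section 7.5]{BE}. We do not discuss existence, nor the results on functional inequalities in \cite{BE}.

Let us say where the ingredients come from. The use of time-scaling is due to \cite{BeCr81}, and the bound \eqref{eq:IntroFUB} and the final splitting to \cite{BoVa15,BE}. Pierre \cite{Pie82} compared potentials to prove uniqueness for the Laplacian, by solving a backward dual problem; see \cite{GMP15} for the fractional case. That method is applied to solutions which are bounded for positive times. For the Laplacian, Dahlberg and Kenig \cite{DaKe93} proved that all nonnegative distributional solutions are continuous, also with the help of potentials. Mollifying subsolutions is a familiar device for convex Bellman equations, see e.g. \cite{Kry00}. Lemma \ref{lem:Hopf} is a form of Hopf's maximal ergodic lemma \cite{Hop54}. In Proposition \ref{prop:Comparison}, the bound on the maximizer is a Lewy--Stampacchia inequality \cite{LeSt70}, and the strategy is modelled on the invariance of convex sets under monotone flows \cite{Bre73}. We have not found this proof of comparison, or the second subsolution above, in the literature.

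\subsubsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^N)$, $u(t)$ for $u(\cdot,t)$, and $f_+$ for $\max\{f,0\}$. The ball of radius $R$ centered at the origin is $B_R$, and $L^\infty_{\rm c}$ consists of the bounded functions with compact support. Integrals without a domain are over $\R^N$, and inequalities between functions hold a.e. Results of \cite{BE} are numbered as in its arXiv version.

\section{Assumptions and weak dual solutions}\label{sec:Ass}

As in \cite{BE}, we take $N\geq3$ and assume:
\begin{align}
&0\leq u_0\in L^1\text{ and }m>1.\tag{$\textup{H}_0$}\label{H0}\\
&\begin{aligned}
&\text{$\Op$ generates a strongly continuous semigroup $f\mapsto\Heat_s\ast f$ on $L^1$,}\\
&\text{where the $\Heat_s$ are even, nonnegative measures of mass at most $1$.}
\end{aligned}\tag{$\textup{H}_\Op$}\label{HL}\\
&\text{The Green function $\G:=\textstyle\int_0^\infty\Heat_s\dd s$ belongs to $L^1_{\rm loc}$.}\tag{$\textup{H}_\G$}\label{HG}
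\end{align}
This is the setting of symmetric, translation invariant, $\mathfrak m$-accretive Dirichlet operators of \cite{BE}, see Proposition 7.1 and Appendix D there. For $\lambda>0$, the kernel of $(\lambda I-\Op)^{-1}$ is $\G_\lambda:=\int_0^\infty{\rm e}^{-\lambda s}\Heat_s\dd s\leq\G$. It is thus a function, and
\begin{equation}\label{eq:Resolvent}
\|\lambda\G_\lambda\|_1\leq1,\qquad\G\ast\lambda\G_\lambda=\G-\G_\lambda.
\end{equation}
The quantitative assumptions of \cite{BE} are the following, with $\alpha\in(0,2]$ and positive constants:
\begin{align}
&\text{For all $R>0$, $\textstyle\int_{B_R}\G\leq K_1R^\alpha$, and $\G\leq K_2R^{\alpha-N}$ outside $B_R$.}\tag{$\textup{G}_1$}\label{G1}\\
&\text{For all $R>0$, $\textstyle\int_{B_R}\G\leq K_1R^\alpha$, and $\G\leq\max\{K_3,K_2R^{\alpha-N}\}$ outside $B_R$.}\tag{$\textup{G}_1'$}\label{G1p}\\
&\|\G\|_1\leq C_1.\tag{$\textup{G}_2$}\label{G2}\\
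&\|\G_1\|_p\leq C_p\text{ for some $p\in(1,\infty)$.}\tag{$\textup{G}_3$}\label{G3}
\end{align}

We record three simple facts about $\G$.

\begin{lemma}\label{lem:Green}
Assume \eqref{HL} and \eqref{HG}.
\begin{enumerate}[{\rm (a)}]
\item For every ball $B$, the quadratic form $\E[\eta]:=\int\eta\,(\G\ast\eta)$ is bounded and nonnegative on $L^2(B)$.
\item If $\rho\in L^\infty_{\rm c}$ and $f\in L^1$, then $\G\ast\rho$ and $\G\ast\rho\ast f$ are bounded and tend to zero at infinity. In particular, $f\mapsto\G\ast f$ is continuous from $L^1$ to $L^1_{\rm loc}$.
\item There are $0\leq\rho_n\in L^\infty_{\rm c}$ such that $\|\rho_n\|_1\leq1$, $\G\ast\rho_n\leq\G$, and $\rho_n\ast f\to f$ in $L^1$ for all $f\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The form is bounded since $\G\in L^1_{\rm loc}$, and $\E[\eta]=\int_0^\infty\|\Heat_{s/2}\ast\eta\|_2^2\dd s$.

\smallskip\noindent(b) We may take $\rho=\one_{B_R}\ast\one_{B_R}$, since multiples of such functions dominate all of $L^\infty_{\rm c}$. Then $\G\ast\rho=\int_0^\infty g_s\ast g_s\dd s$ with $g_s:=\Heat_{s/2}\ast\one_{B_R}\in L^2$. Each $g_s\ast g_s$ tends to zero at infinity and is bounded by $\|g_s\|_2^2$, which is integrable in $s$ by (a). Both limits now follow by dominated convergence.

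\smallskip\noindent(c) Take $\rho_n:=\min\{n\G_n,j\}\one_{B_j}$ with $j$ so large that $\|n\G_n-\rho_n\|_1\leq1/n$. Use \eqref{eq:Resolvent}, and that $n\G_n\ast f\to f$ by strong continuity.
\end{proof}

\begin{definition}[Weak dual solution]\label{def:WDS}
A function $0\leq u\in C([0,T];L^1)$ with $u^m\in L^1((0,T);L^1_{\rm loc})$ and $u(0)=u_0$ is a \emph{weak dual solution} of \eqref{GPME} if
\begin{equation}\label{eq:Dual}
\G\ast u(s)-\G\ast u(t)=\int_s^tu^m(r)\dd r\qquad\text{for all $0\leq s\leq t\leq T$.}
\end{equation}
\end{definition}

\begin{remark}\label{rem:WDS}
\begin{enumerate}[{\rm (a)}]
\item Every solution in the sense of \cite[Definition 2.1]{BE} is of this kind. Time-independent test functions give \eqref{eq:Dual} for a.e. $s,t$, and both sides are continuous in $(s,t)$ with values in $L^1_{\rm loc}$.
\item In connection with \eqref{G3}, the paper \cite{BE} only asks that $\G_1$ be a function. This already implies \eqref{HG}. Indeed, $\G=\sum_{j\geq1}\G_1^{\ast j}$ is then absolutely continuous. It is locally finite because every genuinely $N$-dimensional L\'evy process with $N\geq3$ is transient \cite[Theorem 37.8]{Sat99}. In that case \cite{BE} also uses the equation in the form $\G_1\ast(u(s)-u(t))=w-\G_1\ast w$, where $w:=\int_s^tu^m$. For the solutions treated there, $w\in L^1$ when $s>0$, and applying $\sum_{j\geq0}\G_1^{\ast j}$ gives back \eqref{eq:Dual}.
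\end{enumerate}
\end{remark}

\section{Statements of the boundedness results}\label{sec:Statements}

Throughout this section and the next, we assume \eqref{H0}--\eqref{HG}, $u$ is any weak dual solution of \eqref{GPME}, and $t\in(0,T]$ is arbitrary.

\subsection{\texorpdfstring{$L^1$--$L^\infty$}{L1-Linfty}-smoothing}

\begin{theorem}[$L^1$--$L^\infty$-smoothing]\label{thm:Smoothing}
Let $\theta_\alpha:=(\alpha+N(m-1))^{-1}$.
\begin{enumerate}[{\rm (a)}]
\item Under \eqref{G1},
$$
\|u(t)\|_\infty\leq S(t):=\Big(\frac{2}{(m-1)t}\Big)^{N\theta_\alpha}K_1^{(N-\alpha)\theta_\alpha}K_2^{\alpha\theta_\alpha}\|u_0\|_1^{\alpha\theta_\alpha}.
$$
\item Under \eqref{G1p},
$$
\|u(t)\|_\infty\leq\max\Big\{S(t),\Big(\frac{2K_3\|u_0\|_1}{(m-1)t}\Big)^{\frac1m}\Big\}.
$$
\item Suppose that \eqref{G1} holds with exponent $\alpha$ for $R\leq1$ and with exponent $2$ for $R>1$. Put $\beta:=\alpha$ if $t\|u_0\|_1^{m-1}\leq1$, and $\beta:=2$ otherwise. Then
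$$
\|u(t)\|_\infty\leq\max\Big\{\Big(\frac{2K_1}{m-1}\Big)^{\frac1{m-1}},\Big(\frac{2K_2}{m-1}\Big)^{\frac1m}\Big\}\,t^{-N\theta_\beta}\|u_0\|_1^{\beta\theta_\beta}.
$$
\end{enumerate}
\end{theorem}

The next estimate needs no quantitative assumption. Since $\G_1\in L^1$, we can always fix $\ell>0$ with
\begin{equation}\label{eq:ell}
\int(\G_1-\ell)_+\leq\frac14.
\end{equation}

\begin{theorem}[Smoothing through the resolvent]\label{thm:Resolvent}
If $\ell$ satisfies \eqref{eq:ell}, then
$$
\|u(t)\|_\infty\leq\max\Big\{\big((m-1)t\big)^{-\frac1{m-1}},\ \frac{m}{m-1}\,4\ell\,\|u_0\|_1\Big\}.
$$
Under \eqref{G3}, one can take $4\ell=(4C_p)^q$, where $q:=p/(p-1)$.
\end{theorem}

\subsection{Absolute bounds}

\begin{theorem}[Absolute bounds]\label{thm:Absolute}
Under \eqref{G2},
$$
\|u(t)\|_\infty\leq\Big(\frac{C_1}{(m-1)t}\Big)^{\frac1{m-1}}.
$$
\end{theorem}

\subsection{Relation to the original statements}

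These theorems contain those of \cite[Section 3]{BE}, constants included. To check this, put $C(m):=2^{\frac m{m-1}}$, and note that $x\leq2^x$ gives $\frac2{m-1}\leq C(m)$ and $\frac m{m-1}\leq C(m)$.

\begin{remark}\label{rem:Constants}
\begin{enumerate}[{\rm (a)}]
\item By the first inequality, Theorems \ref{thm:Smoothing}(a), \ref{thm:Smoothing}(c), and \ref{thm:Absolute} imply, respectively, Theorems 3.1(a), 3.3, and 3.7 of \cite{BE}.
\item Two exponents in \cite{BE} are misprinted. In the time $t_0$ of Theorem 3.1(b), $\frac{\alpha m}{m-1}$ should be $\frac{\alpha m}{N-\alpha}$, and in Theorem 3.5, $1-\frac1p$ should be $q$. The printed formulas are not invariant under dilations of $x$, and the proofs of Propositions 4.23 and 4.18 there give the corrected ones. We refer to the corrected statements.
\item Theorem 3.1(b) of \cite{BE} asserts a bound $S_1(t)$ for $t\leq t_0$ and a bound $S_2(t)$ for $t>t_0$, where $S_2/S_1=(2^mt/t_0)^{(N-\alpha)\theta_\alpha/m}$. Hence $S_1\leq S_2$ for $t>t_0$, and $S_2\leq C(m)^{\frac1m}S_1$ for $t\leq t_0$. The two terms in Theorem \ref{thm:Smoothing}(b) are at most $S_1$ and $C(m)^{-\frac1m}S_2$, so both assertions follow.
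\item Theorem 3.5 of \cite{BE} is the bound
$$
\|u(t)\|_\infty\leq2\max\Big\{\big((m-1)t\big)^{-\frac1{m-1}},\big(2(1+m)^{\frac m{m-1}}C_p\big)^q\|u_0\|_1\Big\}.
$$
It follows from Theorem \ref{thm:Resolvent}, since $\frac m{m-1}4^q\leq2(2C(m))^q$.
\item Theorem 3.9 of \cite{BE} (``linear implies nonlinear'') deduces boundedness from a heat kernel estimate. For $m>1$, Theorem \ref{thm:Resolvent} gives the conclusion without that estimate. For $m=1$, Corollary \ref{cor:Unique} below is still valid, so $u(t)=\Heat_t\ast u_0$ and the claim is immediate.
\end{enumerate}
\end{remark}

\section{Proofs by comparison of potentials}\label{sec:Proofs}

We first explain the idea formally. Let $\partial_t(\G\ast\phi)\leq-\phi^m$, and put $W:=\G\ast(\phi-u)$. At a positive maximum of $W(t)$ we have $\phi-u=(-\Op)[W]\geq0$, and hence $\partial_tW\leq u^m-\phi^m\leq0$. So $W$ cannot become positive. Since our functions have no point values, we replace the maximum of $W(t)$ by
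$$
\sup_{\eta\geq0}\Big\{\int W(t)\eta-\frac12\E[\eta]\Big\}.
$$
The optimal $\eta$ plays the role of the maximum point: it vanishes wherever $\phi\leq u$.

\subsection{Properties of weak dual solutions}

The maximum principle for $\Op$ enters in the following integrated form.

\begin{lemma}[Maximal lemma]\label{lem:Hopf}
For all $g\in L^1$ and $a\geq0$,
$$
\int_{\{\G\ast g>a\}}g\geq0.
$$
\end{lemma}

\begin{proof}
Let $Y:=\G_\lambda\ast g$, so that $g=\lambda Y-\Op[Y]$ in $L^1$, and let $Z:=(Y-a)_+$. Since $\Heat_s\ast Y\leq a+\Heat_s\ast Z$,
$$
\int_{\{Y>a\}}(Y-\Heat_s\ast Y)\geq\|Z\|_1-\|\Heat_s\ast Z\|_1\geq0.
$$
Dividing by $s\to0^+$, we get $\int_{\{Y>a\}}g\geq\lambda\int_{\{Y>a\}}Y\geq0$. As $\lambda\to0^+$, $Y\to\G\ast g$ a.e. This proves the claim whenever $\{\G\ast g=a\}$ is a null set, that is, for all but countably many $a$. The remaining values are limits from the right.
\end{proof}

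\begin{corollary}[$L^1$-decay]\label{cor:Mass}
$\|u(t)\|_1\leq\|u_0\|_1$.
\end{corollary}

\begin{proof}
Let $g:=u_0-u(t)$, so that $\G\ast g=\int_0^tu^m$. On the set where this vanishes, $u(r)=0$ for a.e. $r<t$, hence $u(t)=0$ by continuity in $L^1$, and $g\geq0$. The integral of $g$ over the complement is nonnegative by Lemma \ref{lem:Hopf}.
\end{proof}

\subsection{The comparison principle}

Given a constant $k\geq0$, we call $0\leq\phi\in C([0,T];L^1)$ a \emph{$k$-subsolution} if
\begin{equation}\label{eq:Sub}
\G\ast\phi(t)-\G\ast\phi(s)\leq\int_s^t\big(k-\phi^m(r)\big)\dd r\qquad\text{for all $0\leq s\leq t\leq T$.}
\end{equation}

\begin{proposition}[Comparison of potentials]\label{prop:Comparison}
If $\phi$ is a $k$-subsolution and $\G\ast\phi(0)\leq\G\ast u_0$, then $\G\ast\phi(t)\leq\G\ast u(t)+kt$.
\end{proposition}

\begin{proof}
\emph{Step 1: Mollification.} By the Jensen inequality and Lemma \ref{lem:Green}(c), $\rho_n\ast\phi$ satisfies the same hypotheses as $\phi$, and it suffices to prove the claim for it. We may thus assume that $\phi$ is bounded and, by Lemma \ref{lem:Green}(b), that $\G\ast\phi(0)$ tends to zero at infinity. Fix $\delta>0$ and a ball $B$ outside which $\G\ast\phi(0)\leq\delta$. Put
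$$
f:=\phi-u,\qquad h:=(u^m-\phi^m)_+,\qquad W(t):=\G\ast f(t)-kt-\delta.
$$
Then $f_+$ is bounded, $h\in L^1(B\times(0,T))$, and $f_+h=0$. By \eqref{eq:Dual} and \eqref{eq:Sub},
\begin{equation}\label{eq:W}
W(0)\leq0,\qquad W(t)\leq0\text{ outside $B$},\qquad W(t)-W(s)\leq\int_s^th(r)\dd r
\end{equation}
for $s\leq t$. Since $\delta$ is arbitrary, it remains to show that $W(t)\leq0$ in $B$. Define
$$
F_t[\eta]:=\int W(t)\eta-\frac12\E[\eta],\qquad\Psi(t):=\sup\big\{F_t[\eta]:0\leq\eta\in L^\infty(B)\big\},
$$
where $\eta$ is extended by zero. Note that $\Psi(0)=0$.

\smallskip\noindent\emph{Step 2: For every $\veps>0$, $\Psi(t)$ is attained at some $\zeta\leq f_+(t)+\veps$.} Let $\zeta$ maximize $F_t$ over the weak-$*$ compact set $\{0\leq\eta\leq(f_+(t)+\veps)\one_B\}$. It exists because $W(t)\in L^1(B)$ and $\E$ is weakly lower semicontinuous, by Lemma \ref{lem:Green}(a). With $Y:=W(t)-\G\ast\zeta$,
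\begin{equation}\label{eq:Expand}
F_t[\eta]-F_t[\zeta]=\int Y(\eta-\zeta)-\frac12\E[\eta-\zeta].
\end{equation}
By \eqref{eq:W}, $\{Y>0\}\subset B$. Varying $\zeta$ towards $(f_+(t)+\veps)\one_{\{Y>0\}}$, we find that
$$
\zeta=0\text{ on }\{Y<0\},\qquad\zeta=f_+(t)+\veps\text{ on }\{Y>0\}.
$$
Hence $g:=f(t)-\zeta$ is negative on $\{Y>0\}=\{\G\ast g>kt+\delta\}$, and Lemma \ref{lem:Hopf} forces this set to be null. So $Y\leq0$ and $Y\zeta=0$, and \eqref{eq:Expand} is nonpositive for all $0\leq\eta\in L^\infty(B)$.

\smallskip\noindent\emph{Step 3: Conclusion.} For $s<t$ and $\zeta$ as in Step 2,
$$
\Psi(t)-\Psi(s)\leq F_t[\zeta]-F_s[\zeta]=\int\big(W(t)-W(s)\big)\zeta\leq\int_s^t\!\!\int_B\big(f_+(t)+\veps\big)h(r)\dd x\dd r.
$$
Let $\veps\to0^+$, and add up these inequalities over the partition of $[0,t]$ into $j$ equal intervals. Writing $\pi_j(r)$ for the first partition point to the right of $r$, we get
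$$
\Psi(t)\leq\int_0^t\!\!\int_Bf_+(\pi_j(r))\,h(r)\dd x\dd r\ \xrightarrow[j\to\infty]{}\ \int_0^t\!\!\int_Bf_+h\dd x\dd r=0.
$$
The limit holds by dominated convergence, as $f_+$ is bounded and belongs to $C([0,T];L^1)$. Thus $F_t[\veps\eta]\leq0$ for all $\veps>0$ and $0\leq\eta\in L^\infty(B)$. Dividing by $\veps\to0^+$ gives $W(t)\leq0$ in $B$.
\end{proof}

\begin{corollary}[Uniqueness]\label{cor:Unique}
There is at most one weak dual solution with initial data $u_0$.
\end{corollary}

\begin{proof}
Two such solutions have the same potential, so they coincide by \eqref{eq:Dual}.
\end{proof}

\subsection{Fundamental upper bounds}

Take $\ell$ as in \eqref{eq:ell}, and put $\nu:=(\G_1-\ell)_+$ and $L:=4\ell\|u_0\|_1$. Then $\|\nu\|_1\leq\frac14$ and $\nu\leq\G_1\leq\nu+\ell$, so that
\begin{equation}\label{eq:Split}
\G_1\ast v\leq\nu\ast v+\frac L4\qquad\text{whenever $v\geq0$ and $\|v\|_1\leq\|u_0\|_1$.}
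\end{equation}

\begin{theorem}[Fundamental upper bounds]\label{thm:FUB}
We have:
\begin{enumerate}[{\rm (a)}]
\item $\displaystyle u^m(t)\leq\frac1{(m-1)t}\,\G\ast u(t)$.
\smallskip
\item $\displaystyle u^m(t)\leq\frac2{(m-1)t}\,\G_1\ast u(t)+\frac{L^m}{2(m-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\sigma\in(0,1)$ and $\Lambda:=\sigma^{m-1}$, the function $\phi(t):=\sigma u(\Lambda t)$ is a weak dual solution with initial data $\sigma u_0$. Proposition \ref{prop:Comparison} gives $\sigma\G\ast u(\Lambda t)\leq\G\ast u(t)$. By the Jensen inequality and \eqref{eq:Dual},
$$
\bigg(\frac1{(1-\Lambda)t}\int_{\Lambda t}^tu\bigg)^m\leq\frac1{(1-\Lambda)t}\int_{\Lambda t}^tu^m\leq\frac{1-\sigma}{(1-\Lambda)t}\,\G\ast u(\Lambda t).
$$
Now let $\sigma\to1^-$, using that $u\in C([0,T];L^1)$ and $\frac{1-\sigma}{1-\Lambda}\to\frac1{m-1}$.

\smallskip\noindent(b) For $b\in(0,1)$, put $\Lambda:=(1-\frac b2)^{m-1}$, $w(t):=u(\Lambda t)$, and $\phi:=(1-b)w+b\,\G_1\ast w$. By Corollary \ref{cor:Mass} and \eqref{eq:Split},
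$$
\phi\leq(1-b)w+b\,\nu\ast w+\frac b4L.
$$
The weights on the right have total mass at most $(1-b)+\frac b4+\frac b4=1-\frac b2$. The Jensen inequality therefore yields
$$
\phi^m\leq\Lambda\big((1-b)w^m+b\,\G_1\ast w^m\big)+\frac b4L^m=-\partial_t(\G\ast\phi)+\frac b4L^m,
$$
where the equality is \eqref{eq:Dual}, understood after integration in time. So $\phi$ is a $k$-subsolution with $k=\frac b4L^m$. By \eqref{eq:Resolvent}, $\G\ast\phi=\G\ast w-b\,\G_1\ast w$, and in particular $\G\ast\phi(0)\leq\G\ast u_0$. Proposition \ref{prop:Comparison} and \eqref{eq:Dual} now give
$$
\int_{\Lambda t}^tu^m\leq b\Big(\G_1\ast u(\Lambda t)+\frac t4L^m\Big).
$$
Divide by $(1-\Lambda)t$ and let $b\to0^+$ as in (a), noting that $\frac b{1-\Lambda}\to\frac2{m-1}$.
\end{proof}

\subsection{Boundedness under \texorpdfstring{\eqref{G1}--\eqref{G3}}{the assumptions on the Green function}}

Fix $t$, and put
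$$
c:=\frac1{(m-1)t},\qquad v:=\rho_n\ast u(t),\qquad M:=\|v\|_\infty<\infty.
$$
By the Jensen inequality, $v$ satisfies both bounds of Theorem \ref{thm:FUB} in place of $u(t)$, and $\|v\|_1\leq\|u_0\|_1$ by Corollary \ref{cor:Mass}. Since $v\to u(t)$ in $L^1$ as $n\to\infty$, it is enough to prove the stated estimates for $M$. We may assume that $M>0$.

\begin{proof}[Proof of Theorem \ref{thm:Smoothing}]
(a) and (b). Regard \eqref{G1} as \eqref{G1p} with $K_3=0$. Splitting $\G$ at radius $R$ in $v^m\leq c\,\G\ast v$, we get
\begin{equation}\label{eq:Final}
M^m\leq c\big(K_1R^\alpha M+\max\{K_3,K_2R^{\alpha-N}\}\|u_0\|_1\big).
\end{equation}
The choice $R^N=K_2\|u_0\|_1/(K_1M)$ gives
$$
M^m\leq2c\max\big\{(K_1M)^{1-\frac\alpha N}(K_2\|u_0\|_1)^{\frac\alpha N},\ K_3\|u_0\|_1\big\}.
$$
As $m-1+\frac\alpha N=(N\theta_\alpha)^{-1}$, this is the claim.

\smallskip\noindent(c) Take $R:=(t\|u_0\|_1^{m-1})^{\theta_\beta}$. Then $R\leq1$ exactly when $t\|u_0\|_1^{m-1}\leq1$, so \eqref{eq:Final} holds with $\beta$ in place of $\alpha$ and $K_3=0$. Writing $M=yR^{-N}\|u_0\|_1=y\,t^{-N\theta_\beta}\|u_0\|_1^{\beta\theta_\beta}$, it becomes
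$$
(m-1)y^m\leq K_1y+K_2\leq2\max\{K_1y,K_2\}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Resolvent}]
Suppose that $M^{m-1}\geq c$ and $M\geq L$, since otherwise there is nothing to prove. By \eqref{eq:Split}, $\G_1\ast v\leq\frac14(M+L)$, and Theorem \ref{thm:FUB}(b) gives
$$
M^m\leq\frac c2(M+L)+\frac{L^m}{2(m-1)}\leq M^{m-1}\Big(\frac{M+L}2+\frac L{2(m-1)}\Big).
$$
Hence $M\leq\frac m{m-1}L$. Under \eqref{G3}, we have $\int(\G_1-\ell)_+\leq\ell^{1-p}C_p^p$, which equals $\frac14$ when $4\ell=(4C_p)^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Absolute}]
From $v^m\leq c\,\G\ast v$ we get $M^m\leq cC_1M$.
\end{proof}

\section{The case of \texorpdfstring{$0$}{0}-order operators}\label{sec:Zero}

The operators $-\Op=I-J\ast$ do not satisfy \eqref{HG}, because their Green function has an atom. For them \eqref{GPME} is an ordinary differential equation in $L^1$, and we can argue directly. We assume that
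\begin{equation}\tag{J}\label{J}
J\geq0,\qquad\|J\|_1=1,\qquad\|J\|_p\leq C_{J,p}\text{ for some $p\in(1,\infty]$,}
\end{equation}
and denote by $q\in[1,\infty)$ the conjugate exponent of $p$. Following \cite[Definition 5.1]{BE}, a \emph{very weak solution} is a function $0\leq u\in L^1(Q_T)\cap C([0,T];L^1_{\rm loc})$ with $u^m\in L^1(Q_T)$ and $u(0)=u_0$, such that $\partial_tu=J\ast u^m-u^m$ in the sense of distributions.

\begin{theorem}[$L^1$--$L^\infty$-smoothing]\label{thm:Zero}
Assume \eqref{H0} and \eqref{J}. Every very weak solution satisfies, for all $t\in(0,T]$,
$$
\|u(t)\|_\infty\leq\kappa(t):=\max\Big\{\Big(\frac2{(m-1)t}\Big)^{\frac1{m-1}},\ (2C_{J,p})^q\|u_0\|_1\Big\}.
$$
\end{theorem}

\begin{remark}
Since $\frac2{m-1}\leq C(m)$ and $2\leq C(m)$, this implies \cite[Theorem 5.1]{BE}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Zero}]
The equation gives $\partial_tu\in L^1(Q_T)$ and $\|u(t)\|_1=\|u_0\|_1$. For $\veps>0$, let $k(t):=\kappa(t+\veps)$. This is a Lipschitz function with $k'\geq-\frac12k^m$, and by the H\"older inequality,
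$$
J\ast\min\{u,k\}\leq C_{J,p}\,k^{1-\frac1q}\|u_0\|_1^{\frac1q}\leq\frac k2.
$$
With $z:=(u^m-k^m)_+$, we have $u^m\leq k^{m-1}\min\{u,k\}+z$, and so $J\ast u^m\leq\frac12k^m+J\ast z$. Therefore, for a.e. $t$,
$$
\frac{{\rm d}}{{\rm d}t}\int(u-k)_+=\int_{\{u>k\}}\big(J\ast u^m-k^m-z-k'\big)\leq\int J\ast z-\int z=0.
$$
It follows that $\int(u(t)-\kappa(t+\veps))_+\leq\int(u_0-\kappa(\veps))_+$. The right-hand side tends to zero as $\veps\to0^+$, and the Fatou lemma concludes the proof.
\end{proof}

\end{document}
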